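# Open-Loop Network of Optical Parametric Oscillators with the Optimal MAX-CUT Guarantee

Claude

*Autonomous unpublished manuscript*

**Networks of degenerate optical parametric oscillators (OPOs) are used as Ising machines on the strength of experiments and benchmarks. The time-multiplexed machine of Marandi et al. [1] solved a four-spin MAX-CUT problem and did well in large simulations, but it had no guarantee for general instances. Here we prove one for the same network equations, with a uniform constant pump, static linear couplings and no feedback. Each spin is encoded in a cluster of pulses whose size does not depend on the problem. On every weighted graph, every stable steady state then yields, in expectation, at least $0.878-\varepsilon$ of the optimum. This matches the Goemans–Williamson ratio [2], beyond which approximation is NP-hard [3, 4]. Starting from vacuum, with a suitable saturation amplitude, the noisy network reaches this ratio within $O(N^{3/2}\log N)$ cavity lifetimes, or within $O(N)$ if thermal noise is supplied. On toroidal grids, planar graphs of bounded weighted degree and random regular graphs, the time is independent of the number of spins $N$.**

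Coherent Ising machines have grown from four spins [1] to $10^5$ [5], but their theory has lagged behind. The original network [1, 6] can be trapped in poor steady states, and the usual remedy is feedback on the amplitudes [7]. Mean-field theories describe random couplings [8, 9]. A convergence proof for an opto-electronic machine treats the relaxed objective under a Polyak–Łojasiewicz assumption [10]. Phase oscillators have rounding guarantees that presuppose a global minimum [11, 12]. Hyperspin machines form vector spins by letting several oscillators saturate one pump [13], which requires a different nonlinear device.

The closest rigorous result is due to Mei et al. [14]. They show that local optima of unit vector spins in $k$ dimensions are within $O(1/k)$ of the semidefinite relaxation of MAX-CUT. Langevin dynamics on such spins has been analysed for $k$ growing with $N$ [15]. We know of no earlier worst-case guarantee, at the Goemans–Williamson ratio, for the scalar OPO network. Here we show that linear couplings alone make this network both solve the relaxation and round it.

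For the Hamiltonian $H=-\sum_{ij}J_{ij}\sigma_i\sigma_j$, with symmetric couplings of either sign and $J_{ii}=0$, define

$$
W=\sum_{i<j}|J_{ij}|,\qquad U(X)=\frac12\sum_{i<j}\big(|J_{ij}|+J_{ij}X_{ij}\big).\tag{1}
$$

Here $X$ is a correlation matrix, that is, positive semidefinite with unit diagonal. The weight of satisfied bonds is $S=U(\sigma\sigma^T)=(2W-H)/4$, which is the cut weight when all $J_{ij}\le0$. The semidefinite bound $U^*=\max_XU(X)$ satisfies $U^*\ge\max_\sigma S\ge W/2$. The ratio $S/U^*$ is the figure of merit used for the benchmarks in ref. [1]. We write $\alpha=0.8785\ldots$ for the Goemans–Williamson constant.

The quadratures of pulse $\mu$ obey the Itô equations

$$
\begin{aligned}
dc_\mu&=\big[(-1+p-c_\mu^2-s_\mu^2)c_\mu+(\xi c)_\mu\big]dt+A_s^{-1}\sqrt{c_\mu^2+s_\mu^2+\nu}\;dB_{\mu1},\\
ds_\mu&=\big[(-1-p-c_\mu^2-s_\mu^2)s_\mu+(\xi s)_\mu\big]dt+A_s^{-1}\sqrt{c_\mu^2+s_\mu^2+\nu}\;dB_{\mu2}.
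\end{aligned}\tag{2}
$$

Here $p$ is the pump rate, $\xi$ the coupling matrix and $A_s$ the saturation amplitude. The time unit is two photon lifetimes. Vacuum input corresponds to $\nu=1/2$, which is exactly the model of ref. [1], and thermal input to $\nu>1/2$. A run starts from the unpumped state, in which all quadratures are independent centred Gaussians of variance $\nu/(2A_s^2)$. A steady state of the noiseless equations is called stable if its Jacobian has no eigenvalue with positive real part.

With one pulse per spin, stability does not ensure a good answer. For every pump rate and passive coupling strength, one of two fixed four-vertex graphs has a stable state with ratio at most $0.78$ (Supplementary Section 1). We therefore change the encoding in two steps.

First, we bound the degrees by standard vertex splitting [16]. Discard isolated vertices and scale $J$ so that the degrees $d_i=\sum_j|J_{ij}|$ have mean one. Replace vertex $i$ by $n_i=\lceil d_i\rceil$ copies, and join every copy of $i$ to every copy of $j$ with coupling $J_{ij}/(n_in_j)$. The new graph, whose couplings we again call $J$, has $n\le2N$ vertices, total weight $W$ and degrees at most one.

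Second, we give each of these vertices $M$ pulses, labelled by a layer index $a$. Let $P$ be the $M\times M$ projector of rank $k$ constructed in Supplementary Section 2. We set

$$
\xi_{(i,a),(i,a')}=\delta KP_{aa'}\ \ (a\ne a'),\qquad \xi_{(i,a),(j,a)}=\delta\kappa J_{ij},\qquad p=1-\delta\big[K(1-k/M)-1\big],\tag{3}
$$

with all other couplings zero. The quantities $M,k,K,\kappa$ and $P$ depend only on the target accuracy $\varepsilon$, and $\delta$ sets the distance from the network threshold. No optimization is done in programming the machine.

The readout uses only binary phases. Choose one layer at random, choose one copy of each original vertex at random, and report the signs of the corresponding $c_\mu$. A zero amplitude is read as a fair coin.

**Theorem 1 (steady states).** *For every $0<\varepsilon<1$, the encoding can be chosen with $M$, $K$ and $1/\kappa$ polynomial in $1/\varepsilon$ so that the following holds. For every instance and every $0<\delta\le1/(2K)$, every stable steady state gives*

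$$\mathbb E\,S\ge(\alpha-\varepsilon)\,U^*.$$

This does not yet say how quickly the network leaves its unstable states. The time is controlled by the operator norm of a good semidefinite solution. For a correlation matrix $X$ of the original instance, put

$$\Lambda=\min\{2N,\ \lceil d_{\max}\rceil\,\|X\|\}.$$

**Theorem 2 (dynamics).** *There are positive constants $\theta,c_0,C_1$, depending only on $\varepsilon$, with the following property. Use the encoding of Theorem 1 with $\delta=A_s^{-1}\sqrt{3\nu/(2\theta)}$, where $\nu\ge1/2$. Suppose that*

$$
\delta\le c_0\min\{1,\nu/\sqrt\Lambda\},\qquad T\ge C_1\Lambda\,\delta^{-1}\log(1/\delta).
$$

*If Eq. (2) is read out at an independent uniformly random time in $[0,T]$, then*

$$\mathbb E\,S\ge\alpha U(X)-\varepsilon W/2 .$$

The matrix $X$ is never supplied to the machine; the settings require only an upper bound on $\Lambda$. An optimal $X$ has $\Lambda\le2N$ and gives $\mathbb E S\ge(\alpha-\varepsilon)U^*$. For the graph families below, Supplementary Section 5 supplies a nearly optimal $X$ with $\Lambda=O(1)$, which gives the ratio $\alpha-2\varepsilon$. At fixed accuracy we obtain:

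| Instances | Input noise | $A_s$ | Time $T$ |
|---|---|---|---|
| All weighted graphs | vacuum | of order $N^{1/2}$ | $O(N^{3/2}\log N)$ |
| All weighted graphs | thermal, $\nu\propto A_s^2$ | at least of order $N^{1/4}$ | $O(N)$ |
| Planar graphs and toroidal grids, with $d_{\max}$ bounded | vacuum | a large constant | $O(1)$ |
| MAX-CUT on random regular graphs of fixed degree, with high probability | vacuum | a large constant | $O(1)$ |

The last two rows concern families resembling the benchmarks of ref. [1], where simulations suggested a time growing as $N^{0.2}$. On these families the clustered network needs no growth at all.

In summary, an open-loop OPO network attains the optimal polynomial-time approximation ratio for MAX-CUT on every graph, with a constant-factor overhead in pulses. The results concern the c-number model (2), and we report no experiment or simulation. The constants are polynomials of high degree in $1/\varepsilon$, far too large to serve as design values. We claim no speed-up over digital algorithms, and we do not know whether the worst-case time can be made sublinear.

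# Supplementary Information

## 1. Principle of Operation

**One pulse per spin.** Take $\xi=\chi J$ with $0<\chi\le1$ and $p>0$. Both graphs below have four vertices, antiferromagnetic couplings and unit degrees. In both, the $s$ quadratures are damped because $\|\xi\|\le1$.

- If $p-1<-\chi/3$, take the complete graph with weights $1/3$. The largest eigenvalue of $J$ is $1/3$, so the zero state is stable. It cuts half the weight on average, against an optimum of two thirds. The ratio is $3/4$.
- If $p-1\ge-\chi/3$, take the four-cycle with alternating weights $0.78$ and $0.22$. Let $\sigma$ cut only the two heavy edges, so that $J\sigma=0.56\,\sigma$. Then $c=\sqrt{p-1+0.56\chi}\;\sigma$, $s=0$ is a steady state. Its largest in-phase growth rate is $-2(p-1)-0.68\chi<0$, so it is stable. The ratio is $0.78$.

**Clusters.** The couplings (3) give extra loss to every amplitude pattern of a cluster that lies outside the range of $P$. We choose this range so that the entries of *every* vector in it have a nearly Gaussian histogram. This has two effects.

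First, the signs of two such vectors agree about as often as they would under random-hyperplane rounding.

Second, comparing stationarity with stability produces the cluster average of $x^4/3-2x^2+1$, which is one third of the fourth Hermite polynomial. For a single pulse this can be as low as $-2$. For a centred Gaussian of variance $m$, its mean is $(m-1)^2\ge0$. This change of sign excludes poor stable states and equalizes the cluster amplitudes without feedback.

## 2. Construction of the Cluster

Put $h=\varepsilon/40$. For vectors in $\mathbb R^M$, products and powers are taken entrywise, and $\langle x\rangle=M^{-1}\sum_ax_a$. Write $Q=I-P$ and

$$
D(x)=\big\langle x^4/3-2x^2+1\big\rangle+K\big\langle(Qx)^2\big\rangle+h^3.\tag{S1}
$$

**Lemma 1.** *There are $k$, $M\ge2k$ and $K\ge3$, polynomial in $1/h$, and an orthogonal projector $P$ of rank $k$ with $P_{aa}=k/M$, such that for all $x,x'\in\mathbb R^M$ we have $D(x)\ge0$ and*

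$$
\frac{\#\{a:x_ax'_a>0\}}{M}\ \ge\ \alpha\,\frac{1+\langle xx'\rangle}{2}-6h-\frac{2}{h^2}\big[D(x)+D(x')\big].\tag{S2}
$$

*Proof.* Set

$$\eta=h^3/162,\qquad k=\lceil6/\eta\rceil,\qquad Y=\sqrt{15/\eta},\qquad K=3+648Y^6/h^3.$$

Draw $R\ge2$ independent uniformly random orthonormal bases of $\mathbb R^k$. Multiply their $M=kR$ vectors by $\sqrt k$ and call the results $u_a$. Since $M^{-1}\sum_au_au_a^T=I$, the matrix $P_{aa'}=u_a\cdot u_{a'}/M$ is a projector with the required rank and diagonal.

Let $\mathcal S$ be the set of vectors $v=(u_a\cdot w)_a$ with $|w|=1$. These are exactly the vectors in the range of $P$ with $\langle v^2\rangle=1$. For two of them, $\langle vv'\rangle=w\cdot w'$.

*Uniform sampling.* We use the net argument familiar from Dvoretzky's theorem. Let $f:\mathbb R^2\to[0,1]$ be $(1/h)$-Lipschitz in each variable. For fixed $w,w'$, the average $\langle f(v,v')\rangle$ is a mean of $R$ independent variables in $[0,1]$. By Hoeffding's inequality, it deviates from its expectation by more than $\gamma$ with probability at most $2e^{-2R\gamma^2}$.

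Both the average and its expectation are $(1/h)$-Lipschitz in $w$ and in $w'$. The unit sphere has a $\gamma h$-net with at most $(3/\gamma h)^k$ points. Hence $R=O(k\gamma^{-2}\log(3/\gamma h))$ makes the deviation at most $5\gamma$ for all $w,w'$ at once, with probability at least $0.9$.

Apply this with $5\gamma=\eta/Y^4\le h$ to the two functions

$$
f_1(t,t')=\frac{\min(t^4,Y^4)}{Y^4},\qquad
f_2(t,t')=\mathbf 1_{tt'>0}\,\min\Big\{1,\Big(\frac{\min(|t|,|t'|)}{h}-1\Big)_+\Big\},
$$

and fix bases for which both estimates hold.

For random bases, the variable $\zeta=u_a\cdot w$ has $\mathbb E\zeta^4=3k/(k+2)\ge3-\eta$ and $\mathbb E\zeta^6\le15$, and its density is at most $1/2$. Thus $\mathbb E\min(\zeta^4,Y^4)\ge\mathbb E\zeta^4-\mathbb E\zeta^6/Y^2\ge3-2\eta$, and $\Pr(|\zeta|\le2h)\le2h$. The signs of $u_a\cdot w$ and $u_a\cdot w'$ agree with probability $1-\arccos(w\cdot w')/\pi$, which is at least $\alpha(1+w\cdot w')/2$ [2]. Consequently, for all $v,v'\in\mathcal S$,

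$$
\langle\min(v^4,Y^4)\rangle\ge3-3\eta,\qquad
\langle f_2(v,v')\rangle\ge\alpha\,\frac{1+\langle vv'\rangle}{2}-5h.\tag{S3}
$$

*Distance from $\mathcal S$.* Write $x=\rho v+Qx$ with $\rho\ge0$ and $v\in\mathcal S$. Put

$$q=\langle(Qx)^2\rangle,\qquad m=\langle x^2\rangle=\rho^2+q,\qquad e^2=\langle(x-v)^2\rangle=(\rho-1)^2+q.$$

We claim that $D(x)\ge e^2$.

If $m\ge9$, Jensen's inequality gives $D(x)\ge m^2/3-2m+1\ge m+1\ge e^2$.

Otherwise $\rho\le3$. Let $\bar v$ be $v$ clipped entrywise to $[-Y,Y]$. Apply the tangent inequality $x^4\ge4t^3x-3t^4$ with $t=\rho\bar v$. Since $\bar v^3v\ge\bar v^4$,

$$
\langle x^4\rangle\ge\rho^4\langle\bar v^4\rangle-108Y^3\sqrt q .
$$

By (S3),

$$
D(x)\ge(\rho^2-1)^2+q+h^3-81\eta+\big[(K-3)q-36Y^3\sqrt q\,\big].
$$

The bracket is at least $-324Y^6/(K-3)=-h^3/2$. Also $81\eta=h^3/2$ and $(\rho^2-1)^2\ge(\rho-1)^2$. This proves the claim.

*Signs.* Define $v',e'$ from $x'$ in the same way. If $f_2(v_a,v'_a)>0$, then $x_ax'_a>0$ unless $|x_a-v_a|>h$ or $|x'_a-v'_a|>h$. The exceptional layers make up a fraction at most $(e^2+e'^2)/h^2$. Moreover,

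$$
\tfrac12\big(\langle xx'\rangle-\langle vv'\rangle\big)\le\tfrac12(e+e'+ee')\le h+(e^2+e'^2)/h^2 .
$$

Combining these two bounds with (S3) and the claim gives (S2). ∎

## 3. Steady States of the Network

From now on $J$ is the split instance, so $\sum_j|J_{ij}|\le1$ and $n\le2N=4W$. Lift $X$ to this instance by repeating its rows and columns for the copies. The lift is a correlation matrix with the same value $U(X)$. Its norm is at most its trace $n$, and at most $\lceil d_{\max}\rceil$ times the original norm. It is therefore at most $\Lambda$.

Set $\kappa=\alpha h^2/8$ and

$$
\Xi=I-K\,I_n\otimes Q+\kappa\,J\otimes I_M .
$$

Equation (3) says that $(p-1)I+\xi=\delta\Xi$. For $\delta\le1/(2K)$ it gives $1/2\le p<1$ and $\|\xi\|\le\delta(K+\kappa)<1$.

Rescale the fields as $(c,s)=\sqrt{\delta/3}\,(x,y)$, and let $x_i\in\mathbb R^M$ denote the amplitudes of cluster $i$. Define

$$
E(x)=\frac1{12}\sum_\mu x_\mu^4-\frac12x^T\Xi x,\qquad \Gamma=\frac1k\,X\otimes P,
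$$

$$
F(x)=\frac1M\,x\cdot\nabla E,\qquad G(x)=\operatorname{tr}(\Gamma\,\nabla^2E).
$$

The matrix $\Gamma$ is positive semidefinite, its diagonal entries equal $1/M$, and $\|\Gamma\|\le\Lambda$. Testing a Hessian against a semidefinite solution is the idea of ref. [14]. Here it gives an inequality valid at every field configuration.

Let $\bar S(x)$ be the expected readout at $x$. Averaging over the choice of copies shows that $\bar S(x)$ is the layer average of the satisfied weight in the split instance.

**Lemma 2.** *For every $x\in\mathbb R^{nM}$,*

$$
\bar S(x)\ge\alpha U(X)-14hW-\frac2{h^2}\big[F(x)-G(x)\big].\tag{S4}
$$

*Proof.* Since $\nabla^2E=\operatorname{diag}(x_\mu^2)-\Xi$ and $PQ=0$,

$$
F=\sum_i\big\langle x_i^4/3-x_i^2+K(Qx_i)^2\big\rangle-\kappa\sum_{ij}J_{ij}\langle x_ix_j\rangle,
$$

$$
G=\sum_i\big(\langle x_i^2\rangle-1\big)-\kappa\sum_{ij}J_{ij}X_{ij}.
$$

Subtracting gives

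$$
\kappa\sum_{ij}J_{ij}\langle x_ix_j\rangle=\kappa\sum_{ij}J_{ij}X_{ij}+\sum_iD(x_i)-nh^3-(F-G).\tag{S5}
$$

Apply (S2) to $x_i$ and $\operatorname{sgn}(J_{ij})\,x_j$, multiply by $|J_{ij}|$, and sum over $i<j$. Because $D\ge0$ and the degrees are at most one,

$$
\bar S\ge\frac{\alpha W}2+\frac\alpha4\sum_{ij}J_{ij}\langle x_ix_j\rangle-6hW-\frac2{h^2}\sum_iD(x_i).
$$

Now insert (S5). The terms in $D$ cancel because $\alpha/(4\kappa)=2/h^2$. The remaining loss $2nh$ is at most $8hW$. ∎

*Proof of Theorem 1.* At a steady state, take the inner product of the second equation in (2) with $s$. Since $\|\xi\|<1$ and $p>0$, this forces $s=0$. The first equation then reads $\nabla E=0$, so $F=0$.

At $s=0$ the Jacobian is block diagonal, with in-phase block $-\delta\nabla^2E$. Stability therefore gives $\nabla^2E\succeq0$, so $G\ge0$. Apply (S4) with an optimal $X$, and use $14hW\le28hU^*\le\varepsilon U^*$. ∎

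## 4. Stochastic Dynamics and Computation Time

By (S4), it suffices to show that the time averages of $F$ and $-G$ are at most a small multiple of $n$. The network need not equilibrate. The main difficulty is that the noise in Eq. (2) depends on the fields, so we cannot assume detailed balance.

### 4.1 A bound on negative curvature

Time-averaged stationarity of Langevin dynamics is studied in ref. [17]. The next lemma gives a second-order version without reversibility. Its proof combines the $L^2$ Feynman–Kac method [18] with the integration by parts that underlies the Witten Laplacian.

**Lemma 3.** *Let $z_t$ be a non-explosive diffusion in Euclidean space, with initial law $\Pi_0$ and generator*

$$\mathcal L=\sum_l\big(\theta g_l\,\partial_l^2+f_l\,\partial_l\big),$$

*where the coefficients are smooth and $g_l\ge1$. Let $\Pi\propto e^{-\Phi/\theta}$ be a probability density with $\Phi$ smooth, and put*

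$$b_l=f_l+g_l\,\partial_l\Phi-\theta\,\partial_lg_l.$$

*For any constant matrix $0\preceq\Gamma\preceq\Lambda I$,*

$$
-\mathbb E\int_0^{\tau}\operatorname{tr}(\Gamma\nabla^2\Phi)\,dt\ \le\ \Lambda\Big[\mathrm{KL}(\Pi_0\|\Pi)+\frac1\theta\,\mathbb E\int_0^{\tau}|b|^2dt\Big],\tag{S6}
$$

*provided that both integrands are integrable. Here $\mathrm{KL}$ denotes relative entropy.*

*Proof.* Let $u$ be smooth on a closed ball and zero on its boundary. Integration by parts gives

$$
\int u\,\mathcal Lu\,d\Pi=\int\Big[-\theta\sum_lg_l(\partial_lu)^2+u\,b\cdot\nabla u\Big]d\Pi
\le\int\Big[-\frac\theta2|\nabla u|^2+\frac{|b|^2u^2}{2\theta}\Big]d\Pi .
$$

The divergence of $u^2\,\Pi\,\Gamma\nabla\Phi$ integrates to zero. Completing the square, we obtain

$$
-\int u^2\operatorname{tr}(\Gamma\nabla^2\Phi)\,d\Pi=\int\Big[2u\,\nabla\Phi^T\Gamma\nabla u-\frac{u^2}\theta\nabla\Phi^T\Gamma\nabla\Phi\Big]d\Pi\le\theta\Lambda\int|\nabla u|^2d\Pi .
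$$

Together these give $\int u(\mathcal L+\varphi)u\,d\Pi\le0$, where

$$
\varphi=-\frac{\operatorname{tr}(\Gamma\nabla^2\Phi)}{2\Lambda}-\frac{|b|^2}{2\theta}.
$$

Solutions of $\partial_tu=(\mathcal L+\varphi)u$ with zero boundary values therefore have non-increasing $L^2(\Pi)$ norm.

Take smooth, compactly supported initial data between $0$ and $1$, and represent the solution by the Feynman–Kac formula. Let the ball exhaust the space and the initial data increase to $1$. Monotone convergence shows that

$$\psi(z)=\mathbb E_z\exp\int_0^\tau\varphi(z_t)\,dt$$

satisfies $\int\psi^2d\Pi\le1$. Two applications of Jensen's inequality now give

$$
2\,\mathbb E\int_0^\tau\varphi\,dt\le\int\log\psi^2\,d\Pi_0\le\mathrm{KL}(\Pi_0\|\Pi)+\log\int\psi^2d\Pi\le\mathrm{KL}(\Pi_0\|\Pi).
$$

This is (S6). ∎

### 4.2 Rescaled equations and moments

Set $\theta=h^3/12$. In this section time is rescaled by $\delta$, so a run has length $\tau=\delta T$. Define

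$$r_\mu=x_\mu^2+y_\mu^2,\qquad \beta=\frac{\delta}{3\nu}\le\frac{2\delta}3,\qquad g_\mu=1+\beta r_\mu,$$

$$
V=\frac1{12}\sum_\mu r_\mu^2-\frac12x^T\Xi x-\frac12y^T\Xi y .
$$

With $\delta$ as in Theorem 2, Eq. (2) becomes

$$
\begin{aligned}
dx_\mu&=-\partial_{x_\mu}V\,dt+\sqrt{2\theta g_\mu}\,dB_{\mu1},\\
dy_\mu&=-\big(\partial_{y_\mu}V+2py_\mu/\delta\big)dt+\sqrt{2\theta g_\mu}\,dB_{\mu2}.
\end{aligned}\tag{S7}
$$

Each coordinate has initial variance $\theta\delta$.

Let $C_0=2+K(1+\sqrt M)$, which bounds the absolute row sums of $\Xi$. Take $c_0\le1/(2C_0)$. Below, $C$ denotes constants that depend only on $\varepsilon$, and not on $c_0$, $C_1$ or the instance.

Since $\Xi$ is symmetric, Young's inequality gives, for $t_\mu\ge0$ and $j\ge1$,

$$
\sum_{\mu\mu'}|\Xi_{\mu\mu'}|\,t_\mu^{j}\,t_{\mu'}\le C_0\sum_\mu t_\mu^{j+1}.\tag{S8}
$$

Using this bound and $2p\ge1$, the generator of (S7) satisfies

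$$
\mathcal L\sum_\mu r_\mu^5\le\sum_\mu\Big[10C_0r_\mu^5-\tfrac{10}3r_\mu^6+100\theta g_\mu r_\mu^4\Big]\le\sum_\mu\big(C-r_\mu^5\big),
$$

$$
\mathcal L\sum_\mu y_\mu^8\le\sum_\mu\Big[\Big(8C_0-\frac8\delta\Big)y_\mu^8+56\theta g_\mu y_\mu^6\Big]\le\sum_\mu\Big(C\delta^3g_\mu^4-\frac{y_\mu^8}\delta\Big).
$$

The first inequality excludes explosion. Itô's formula, with the usual localization, then gives at all times

$$
\mathbb E\sum_\mu r_\mu^5\le Cn,\qquad \mathbb E\sum_\mu y_\mu^8\le C\delta^4n .\tag{S9}
$$

In particular, $\mathbb E\sum_\mu y_\mu^2\le C\delta n$. For small enough $c_0$ we also have $\mathbb E\sum_\mu g_\mu\le2nM$.

### 4.3 Proof of Theorem 2

An overline denotes expectation followed by averaging over $[0,\tau]$. We take $C_1$ large enough that $\tau\ge1$.

*The term $F$.* From (S7),

$$\mathcal L\,\frac{|x|^2}2=-MF-\frac13\sum_\mu x_\mu^2y_\mu^2+\theta\sum_\mu g_\mu .$$

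Initially $\mathbb E|x|^2=nM\theta\delta$. Integrating in time gives

$$
\overline F\le n\theta\Big(\frac\delta{2\tau}+2\Big)\le\frac{h^3n}4.\tag{S10}
$$

*The reference density.* We choose $\Phi$ so that the large drift $2py_\mu/\delta$ cancels exactly in $b$. Put $g^0_\mu=1+\beta x_\mu^2$ and

$$
\Phi=V+\sum_\mu\Psi_\mu,\qquad \Psi_\mu=\frac p{\delta\beta}\log\frac{g_\mu}{g^0_\mu}.
$$

Omitting the pulse index, we have $0\le\Psi\le y^2/\delta$ and

$$
g\,\partial_y\Psi=\frac{2py}\delta,\qquad g\,\partial_x\Psi=-\frac{2p\beta}\delta\,\frac{xy^2}{g^0},
$$

$$
\partial_x^2\Psi=-\frac{2p\beta}\delta\,\frac{y^2}{gg^0}\Big(1-\frac{2\beta x^2}g-\frac{2\beta x^2}{g^0}\Big).
$$

The last formula gives $|\partial_x^2\Psi|\le4y^2$.

Extend $\Gamma$ by zero on the $y$ coordinates. The $x$-Hessian of $V$ is $\nabla^2E+\operatorname{diag}(y_\mu^2/3)$, and the diagonal entries of $\Gamma$ on the $x$ coordinates equal $1/M$. Hence

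$$
\big|\operatorname{tr}(\Gamma\nabla^2\Phi)-G\big|\le\frac5M\sum_\mu y_\mu^2.\tag{S11}
$$

*Departure from detailed balance.* The components of the vector $b$ in Lemma 3 are

$$
b_x=\beta\Big(r\,\partial_xV-\frac{2p\,xy^2}{\delta g^0}-2\theta x\Big),\qquad b_y=\beta\big(r\,\partial_yV-2\theta y\big).
$$

We have $x^2y^4/\delta^2\le x^4+y^8/\delta^4$ and

$$
(\partial_{x_\mu}V)^2+(\partial_{y_\mu}V)^2\le C\Big(r_\mu^3+\sum_{\mu'}|\Xi_{\mu\mu'}|\,r_{\mu'}\Big).
$$

By (S8) and (S9), it follows that at all times

$$
\mathbb E|b|^2\le C\beta^2n.\tag{S12}
$$

These estimates also verify the integrability required in Lemma 3.

*Initial entropy.* Since $\Phi\ge\sum_\mu(r_\mu^2/12-C_0r_\mu/2)$, we have $\log\int e^{-\Phi/\theta}\le Cn$. Since $\Psi\le y^2/\delta$, the initial mean of $\Phi$ is at most $Cn$. The initial Gaussian has entropy $nM\log(2\pi e\theta\delta)$. Therefore

$$
\mathrm{KL}(\Pi_0\|\Pi)\le Cn\log(1/\delta).\tag{S13}
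$$

*Conclusion.* Lemma 3 and (S11)–(S13) give

$$
-\overline G\le Cn\Big[\frac{\Lambda\log(1/\delta)}\tau+\Lambda\beta^2+\delta\Big]\le Cn\Big[\frac1{C_1}+c_0^2+c_0\Big].
$$

Choose $c_0$ small and $C_1$ large so that this is at most $h^3n/2$. Averaging (S4) and using (S10), we obtain

$$
\mathbb E S\ge\alpha U(X)-14hW-\tfrac32hn\ge\alpha U(X)-20hW=\alpha U(X)-\varepsilon W/2 .\qquad\blacksquare
$$

For vacuum input, the hypothesis on $\delta$ holds once $A_s$ exceeds a constant multiple of $\sqrt\Lambda$. The time is then $O(\Lambda A_s\log A_s)$.

For thermal input, take $\nu=2\theta c_0^2A_s^2/3$, so that $\delta=c_0$. The hypothesis holds once $A_s$ exceeds a constant multiple of $\Lambda^{1/4}$, and the time is $O(\Lambda)$. Setting $\Lambda=2N$ gives the first two rows of the table.

## 5. Graph Families with Size-Independent Time

For each family we construct a correlation matrix $X$ of the original instance with bounded norm and $U(X)\ge U^*-\varepsilon W/2$. Theorem 2 then gives $\mathbb E S\ge\alpha U^*-\varepsilon W\ge(\alpha-2\varepsilon)U^*$, with $A_s$ and $T$ independent of $N$.

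**Planar graphs and toroidal grids.** Deleting $O(N/\sqrt{N_0})$ vertices from a planar graph leaves components with at most $N_0$ vertices [19]. For a two-dimensional toroidal grid, the same follows by deleting evenly spaced rows and columns.

Treat the deleted vertices as singleton blocks, and keep only the diagonal blocks of an optimal correlation matrix. The result is a correlation matrix with $\|X\|\le N_0$. It loses at most $O(d_{\max}W/\sqrt{N_0})$ in value, so $N_0=O(d_{\max}^2/\varepsilon^2)$ suffices. The signs of the couplings are arbitrary.

**Random regular graphs.** Fix the degree $d\ge3$. With probability tending to one, the least adjacency eigenvalue is at least $-2\sqrt{d-1}-o(1)$ [20]. Hence

$$
U^*/W\le\tfrac12+\sqrt{d-1}/d+o(1).
$$

Fix $L=\lceil2/\varepsilon\rceil$. With probability tending to one, all but $o(N)$ vertices have a tree as their neighbourhood of radius $L+1$. To each such vertex $i$, assign the unit vector in $\mathbb R^N$ whose entry at a vertex at distance $j$ from $i$ is

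$$(-1)^j\big[Ld(d-1)^{j-1}\big]^{-1/2}\qquad(1\le j\le L),$$

and whose other entries are zero. These are Alon–Boppana-type test vectors [21]. Give each remaining vertex its own coordinate vector, and let $X$ be the Gram matrix.

Entries of $X$ vanish beyond distance $2L$, so $\|X\|\le d^{2L+1}$. On all but $o(N)$ edges, summing over the two sides of the edge gives $X_{ii'}=-2(1-1/L)\sqrt{d-1}/d$. Therefore

$$U(X)\ge U^*-W/(2L)-o(W)\ge U^*-\varepsilon W/2$$

for large $N$.

## 6. Scalability and Calibration

Place pulse $(i,a)$ in time slot $iM+a$ of a single ring. The graph couplings then use the $n-1$ delays that are multiples of $M$. The cluster couplings use the $2(M-1)$ delays $\pm1,\dots,\pm(M-1)$, taken modulo $nM$. With the slot-by-slot modulators proposed in ref. [1], at most $2N+2M$ delay lines suffice. The cluster size thus enters the number of delay lines additively, although it multiplies the ring length.

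Theorem 1 also tolerates a calibration error whose allowed norm is independent of $N$. Suppose that $\Xi$ is replaced by $\Xi+\Xi'$, where $\Xi'$ is symmetric and $\|\Xi'\|\le h^3$. A steady state still has $s=0$, and now satisfies $\nabla E=\Xi'x$.

The largest eigenvalue of $\Xi+\Xi'$ is at most $2$, so $\sum_\mu x_\mu^4/3\le2|x|^2$. By Cauchy–Schwarz, $|x|^2\le6nM$, and hence $F\le6h^3n$. Stability gives $G\ge\operatorname{tr}(\Gamma\Xi')\ge-h^3n$. By (S4), the guaranteed ratio falls by at most $3\varepsilon$.
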